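\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbf N}
\newcommand{\oo}{\mathcal O}

\title{Peiffer Elements and the Projection onto the Moore Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs, from the simplicial identities alone, of two formulas
of Castiglioni and Ladra. Write $\N$ for the Moore complex and
$K_I=\bigcap_{i\in I}\ker d_i$ in dimension $n-1$.

\smallskip\noindent
A. \emph{If $A$ is a simplicial algebra over an operad $\oo$ of abelian
groups, and $D_n$ is the subalgebra of $A_n$ generated by the degenerate
elements, then}
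\[
 d(\N_nA\cap D_n)=\sum_{(I_1,\dots,I_p)}
 \gamma(\oo_p\otimes K_{I_1}\otimes\dots\otimes K_{I_p}).
\]
B. \emph{If $G$ is a simplicial group, and $D_n$ is the subgroup of $G_n$
generated by the degenerate elements, then}
\[
 d(\N_nG\cap D_n)=\prod_{(I,J)}[K_I,K_J].
\]
The indices are the families of proper subsets which cover
$\{0,\dots,n-1\}$. When $D_n$ is the whole of $A_n$ or $G_n$, the left-hand
sides are the boundaries. Both proofs use the usual projection onto the Moore
complex. For algebras it is expanded by a telescoping sum. For groups it is a
crossed homomorphism modulo the relevant commutators. We also determine what
happens when the degenerate elements generate $G_n$ only as a normal subgroup.
\end{abstract}

\section{Introduction}

For a simplicial group $G$ whose group of $2$-simplices is generated by
degenerate elements, a lemma of Brown and Loday \cite{BL} identifies the
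boundaries in dimension one:
\[
 d(\N_2G)=[\ker d_0,\ker d_1].
\]
The search for a formula in higher dimensions was taken up by Arvasi and
Porter \cite{AP} for commutative algebras, by Ak\c{c}a and Arvasi \cite{AA}
for Lie algebras, and by Mutlu and Porter \cite{MP} for groups. The expected
answer is built from the products, or commutators, of $K_I$ and $K_J$ with
$I\cup J=\{0,\dots,n-1\}$. These works give one inclusion for all $n$, and
equality for $n\le4$. In \cite{MP2}, Mutlu and Porter describe normal
generators for the part of $\N_nG$ generated by degenerate elements. They do
so by sorting words according to the semidirect decomposition of $G_n$ from
\cite{Co,CC}.

Castiglioni and Ladra \cite{CL} treat all dimensions, for groups and for
algebras over an arbitrary operad. For algebras they rebuild the Dold--Kan
functor from exterior powers. For groups they use near-rings to construct an
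auxiliary simplicial group, made of free products, which maps onto $G$.

Our aim is to prove their two theorems working only in dimensions $n$ and
$n-1$ of the given object. We use the projection
\[
 q=q_{n-1}\cdots q_0\colon G_n\to\N_nG,\qquad q_k(x)=x\,(s_kd_kx)^{-1},
\]
which fixes $\N_nG$ and kills each degenerate element. What has to be
understood is its value on a product. For algebras, a telescoping sum gives
the answer. For groups, $q_0$ is a crossed homomorphism, and each later $q_k$
is an equivariant homomorphism modulo commutators of the required kind. So,
modulo these commutators, $q$ kills every product of degenerate elements. No
decomposition of $G_n$, normal form or auxiliary simplicial object is needed,
and the proofs do not use the Dold--Kan theorem.

The projection $q$ is classical, and it is the map through which the Peiffer
pairings of \cite{AP,MP,MP2} are defined, following \cite{CC}. The plan of
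describing $\N_n$ first and then applying $d_n$ also comes from those papers
and from \cite{CL}. Lemma \ref{lift} is an instance of Moore's horn-filling
argument \cite[\S17]{May}. Inductions which add one normal subgroup at a time
by means of a compatible splitting occur in the work of Donadze, Inassaridze
and Porter on higher Hopf formulas \cite{DIP}, where similar products of
commutators appear; see also \cite{EGV}. The step that we have not found in
the literature is Lemma \ref{step}, with its consequence, Proposition
\ref{crossed}.

The statements in \cite{CL} need some care (we refer throughout to the arXiv
version). The index sets have to be proper subsets, and for a general operad
empty ones have to be admitted among them. Also, the hypothesis on $G_n$
appears there in two forms: generation as a subgroup in the main lemma, and as
a normal subgroup in the theorem. We prove the equality under the first. Under
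the second we prove the inclusion asserted in \cite{CL} and find exactly when
it is an equality. Remarks \ref{exalg} and \ref{exgrp} show by examples that
these adjustments cannot be avoided.

Section \ref{projection} contains two lemmas common to groups and algebras.
Section \ref{algebras} proves the formula for algebras, Theorem \ref{main1}.
In Section \ref{groups} we compute $q$ on a product of group elements, and in
Section \ref{pairings} we deduce the formula for groups, Theorem \ref{main2}.

\section{The projection onto the Moore complex}
\label{projection}

Let $G$ be a simplicial group. Fix $n\ge2$; for $n=1$ both sides of A and B
are trivial. Put $[k]=\{0,\dots,k\}$ and $[-1]=\emptyset$. For
$I\subseteq[n-1]$ we have normal subgroups
\[
 H_I=\bigcap_{i\in I}\ker d_i\subseteq G_n,\qquad
 K_I=\bigcap_{i\in I}\ker d_i\subseteq G_{n-1},
\]
with $H_\emptyset=G_n$ and $K_\emptyset=G_{n-1}$. Thus $\N_nG=H_{[n-1]}$, and
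$d$ is the restriction of $d_n$. A \emph{proper cover} is a family
$(I_1,\dots,I_p)$ of proper, possibly empty, subsets of $[n-1]$ whose union is
$[n-1]$. At least two of its members are nonempty.

For $0\le k\le n-1$, let $e_k$ be the endomorphism $s_kd_k$ of $G_n$, and
define maps of sets
\[
 q_k(x)=x\,e_k(x)^{-1},\qquad q=q_{n-1}\cdots q_1q_0 .
\]

\begin{lem}\label{proj}
\begin{itemize}
\item[(i)] If $I\subseteq[k-1]$, then $e_k(H_I)\subseteq H_I$ and
$q_k(H_I)\subseteq H_{I\cup\{k\}}$.
\item[(ii)] The map $q$ takes values in $\N_nG$, is the identity on $\N_nG$,
and sends every degenerate element to $1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $d_ie_k=s_{k-1}d_{k-1}d_i$ for $i<k$, and $d_ke_k=d_k$.
It gives $q(G_n)\subseteq\N_nG$. Each $q_k$ fixes $\N_nG$ pointwise, since
$e_k$ is trivial there. Finally, $e_ks_j=s_js_kd_k$ for $k<j$, and
$e_js_j=s_j$. So $q_0,\dots,q_{j-1}$ map the subgroup $s_jG_{n-1}$ into
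itself, and $q_j$ sends it to $1$.
\end{proof}

\begin{lem}\label{lift}
We have $d_n(H_I)\subseteq K_I$ for all $I\subseteq[n-1]$. If $I\ne[n-1]$,
then each $x\in K_I$ equals $d_ny$ for some $y\in H_I$ which is a product of
degenerate elements.
\end{lem}

\begin{proof}
The inclusion holds because $d_id_n=d_{n-1}d_i$ for $i<n$. Let $r$ be the
largest element of $[n-1]\setminus I$, and take the product with alternating
exponents
\[
 y=(s_{n-1}x)(s_{n-2}x)^{-1}\cdots(s_rx)^{\pm1}.
\]
Let $r\le j\le n-1$ and $i\in I\cup\{n\}$. If $i<j$, then
$d_is_jx=s_{j-1}d_ix=1$. If $i>j+1$, then $i-1>r$ belongs to $I$, so
$d_is_jx=s_jd_{i-1}x=1$. In the remaining cases, $j=i$ and $j=i-1$, we have
$d_is_jx=x$. Hence, in $d_iy$, no factor survives if $i<r$, two adjacent
factors survive and cancel if $r<i<n$, and only the first survives if $i=n$.
\end{proof}

\section{Peiffer pairings in algebras over an operad}
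\label{algebras}

Let $\oo$ be an operad of abelian groups and $A$ a simplicial $\oo$-algebra
with action $\gamma$. We abbreviate
$\gamma(o\otimes x_1\otimes\dots\otimes x_p)$ to $o(x_1,\dots,x_p)$. Section
\ref{projection} applies to the additive group of $A$. Here $e_k$ is an algebra
endomorphism, and $q_k=1-e_k$ is additive. The subalgebra $D_n\subseteq A_n$
generated by the degenerate elements is spanned by the $o(x_1,\dots,x_p)$
with $p\ge0$, $o\in\oo_p$ and all $x_j$ degenerate.

\begin{lem}\label{expand}
Every element of $\N_nA\cap D_n$ is a sum of terms $o(y_1,\dots,y_p)$ in which
$y_j\in H_{I_j}$ for some proper cover $(I_1,\dots,I_p)$.
\end{lem}

\begin{proof}
By multilinearity, the difference
$o(x_1,\dots,x_p)-o(e_kx_1,\dots,e_kx_p)$ telescopes:
\[
 q_k\,o(x_1,\dots,x_p)=\sum_{j=1}^p
 o(e_kx_1,\dots,e_kx_{j-1},\,q_kx_j,\,x_{j+1},\dots,x_p).
\]
Using this for $k=0,\dots,n-1$ in turn, we get
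\[
 q\,o(x_1,\dots,x_p)=\sum_{f\colon[n-1]\to\{1,\dots,p\}}
 o(y_1^f,\dots,y_p^f),
\]
where $y_j^f$ is obtained from $x_j$ by applying, at step $k$, the map $e_k$,
$q_k$ or the identity according as $j<f(k)$, $j=f(k)$ or $j>f(k)$. By Lemma
\ref{proj}(i), $y_j^f\in H_{f^{-1}(j)}$.

Now let all the $x_j$ be degenerate. If $f$ is constant with value $j$, then
$y_j^f=qx_j=0$ and the term vanishes. If $f$ is not constant, its fibres form
a proper cover. So every element of $q(D_n)$ is a sum of the stated form, and
$q$ fixes $\N_nA\cap D_n$.
\end{proof}

Passing to dimension $n-1$ gives the first formula.

\begin{thm}\label{main1}
For every simplicial $\oo$-algebra $A$,
\[
 d(\N_nA\cap D_n)=\sum_{(I_1,\dots,I_p)}
 \gamma(\oo_p\otimes K_{I_1}\otimes\dots\otimes K_{I_p}),
\]
the sum being over all proper covers. In particular, this sum is $d(\N_nA)$
whenever $A_n$ is generated as an $\oo$-algebra by degenerate elements.
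\end{thm}

\begin{proof}
Lemma \ref{expand} and $d_n(H_I)\subseteq K_I$ give the inclusion $\subseteq$.
Conversely, let $x_j\in K_{I_j}$ for a proper cover. By Lemma \ref{lift},
$x_j=d_ny_j$ with $y_j\in H_{I_j}\cap D_n$. Each $d_i$ with $i<n$ kills some
$y_j$, so $o(y_1,\dots,y_p)\in\N_nA\cap D_n$. Its boundary is
$o(x_1,\dots,x_p)$.
\end{proof}

\begin{rem}\label{index}
Since $K_I$ grows when $I$ shrinks, the sum is the same if the $I_j$ are
required to be disjoint. It is also the same if we admit all covers having at
least two nonempty members. Indeed, if for instance $I_1=[n-1]$ and
$i\in I_2$, we can shrink the family to the proper cover
$([n-1]\setminus\{i\},\{i\},\emptyset,\dots,\emptyset)$.
\end{rem}

\begin{rem}
For commutative, associative or Lie algebras, the sum reduces to
$S=\sum K_IK_J$, over the proper covers $(I,J)$, as in \cite{AP,AA}. In these
cases $S$ is an ideal, and it is enough to consider a monomial $uv$ in
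elements $x_j\in K_{I_j}$. If both $u$ and $v$ involve a nonempty $I_j$, then
$uv\in S$ by Remark \ref{index}. Otherwise one of the two factors involves all
the nonempty $I_j$, and it lies in $S$ by induction on the length.
\end{rem}

\begin{rem}\label{exalg}
The one-member cover $([n-1])$ must be excluded, since it contributes all the
cycles. For example, the simplicial abelian group $K(\Z,n-1)$ with zero
multiplication has $A_n=D_n$ and $\N_nA=0$, but $K_{[n-1]}=\Z$.

On the other hand, empty members are needed in general. Let $\oo$ be the
odd-arity part of the commutative operad. Let $A_m$ be spanned by the
monomials of odd degree in the $m$-simplices of $\Delta^1$. Then $A_m=D_m$ for
all $m\ge2$. Take $n=2$. We have $A_1\subset\Z[a,b,t]$, where $t$ is the
nondegenerate edge, $a=s_0d_1t$ and $b=s_0d_0t$. The element $a(t-a)(t-b)$ is
a boundary, coming from the cover $(\emptyset,\{1\},\{0\})$. But $\oo_2=0$,
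and a term with at least three members, all nonempty, lies in the ideal
$(t-a,t-b)^3$. This ideal does not contain $a(t-a)(t-b)$.

These examples concern the hypothesis $A_n=D_n$ in a given dimension. If it
is imposed in all positive dimensions, then $A$ is constant and there is
nothing to prove.
\end{rem}

\section{Simplicial groups}
\label{groups}

Let $G$ again be a simplicial group. We write ${}^xy=xyx^{-1}$ and
$[x,y]=xyx^{-1}y^{-1}$. For $0\le k\le n-1$, put
\[
 Q_k=\prod[H_I,H_J],
\]
the product being over the partitions $[k]=I\sqcup J$ into two nonempty sets.
This is a normal subgroup of $G_n$ contained in $H_{[k]}$, so $G_n$ acts on
$H_{[k]}/Q_k$ by conjugation. Note that $Q_0=1$. We set $Q=Q_{n-1}$.

\begin{lem}\label{step}
For $1\le k\le n-1$, the map $q_k$ induces a $G_n$-equivariant homomorphism
\[
 H_{[k-1]}/Q_{k-1}\longrightarrow H_{[k]}/Q_k .
\]
\end{lem}

\begin{proof}
Write $e=e_k$, and let $\equiv$ denote equality in $G_n/Q_k$. Suppose that
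$[k-1]=I\sqcup J$ with $J\neq\emptyset$. For $u\in H_I$, the element
$u\,e(u)^{-1}$ lies in $H_{I\cup\{k\}}$, which commutes with $H_J$ modulo
$Q_k$. Therefore
\begin{equation}\label{act}
 {}^uv\equiv{}^{e(u)}v\qquad(u\in H_I,\ v\in H_J).
\end{equation}
Recall also that $e$ preserves $H_I$ and $H_J$.

Let $a,b\in H_{[k-1]}$ and $x\in G_n$. Modulo $Q_k$, the element
$q_k(b)\in H_{\{k\}}$ commutes with $e(a)\in H_{[k-1]}$, so
\[
 q_k(ab)=a\,q_k(b)\,e(a)^{-1}\equiv q_k(a)\,q_k(b).
\]
By \eqref{act} with $I=\emptyset$,
\[
 q_k({}^xa)={}^xa\cdot{}^{e(x)}\bigl(e(a)^{-1}\bigr)
 \equiv{}^xa\cdot{}^{x}\bigl(e(a)^{-1}\bigr)={}^xq_k(a).
\]
Thus $q_k$ gives an equivariant homomorphism $H_{[k-1]}\to H_{[k]}/Q_k$.

Finally, $Q_{k-1}$ is generated by the $[u,v]$ with $u\in H_I$, $v\in H_J$,
where $[k-1]=I\sqcup J$ and both sets are nonempty. Applying \eqref{act}, and
then \eqref{act} with $I$ and $J$ exchanged, we find
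\[
 [u,v]\equiv[e(u),v]\equiv[e(u),e(v)]=e([u,v]).
\]
This says that $q_k([u,v])\equiv1$.
\end{proof}

\begin{prop}\label{crossed}
The map $\bar q\colon G_n\to\N_nG/Q$ induced by $q$ satisfies
\[
 \bar q(xy)={}^x\bar q(y)\;\bar q(x)\qquad(x,y\in G_n).
\]
\end{prop}

\begin{proof}
The map $q_0\colon G_n\to H_{[0]}=H_{[0]}/Q_0$ satisfies this identity, since
\[
 q_0(xy)=x\,q_0(y)\,e_0(x)^{-1}={}^xq_0(y)\;q_0(x).
\]
By Lemma \ref{step}, $\bar q$ is $q_0$ followed by equivariant homomorphisms,
and these preserve the identity.
\end{proof}

\section{Peiffer pairings in simplicial groups}
\label{pairings}

Let $D_n$ be the subgroup of $G_n$ generated by the degenerate elements, and
put
\[
 P=\prod_{(I,J)}[K_I,K_J]\subseteq G_{n-1},
\]
the product being over the proper covers $(I,J)$. As in Remark \ref{index},
we obtain the same subgroup from all pairs of nonempty sets with
$I\cup J=[n-1]$, or from the disjoint such pairs alone. Since
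$d_n(H_I)\subseteq K_I$, we have $d(Q)\subseteq P$.

\begin{thm}\label{main2}
For every simplicial group $G$ we have $d(\N_nG\cap D_n)=P$. In particular, if
$G_n=D_n$, then
\[
 d(\N_nG)=\prod_{(I,J)}\Bigl[\,\bigcap_{i\in I}\ker d_i,\
 \bigcap_{j\in J}\ker d_j\Bigr],
\]
where $I,J$ run over the nonempty subsets of $[n-1]$ with $I\cup J=[n-1]$.
\end{thm}

\begin{proof}
Every element of $D_n$ is a product of degenerate elements. So $\bar q$ is
trivial on $D_n$, by Lemma \ref{proj}(ii) and Proposition \ref{crossed}. As
$q$ fixes $\N_nG$, this gives $\N_nG\cap D_n\subseteq Q$, and hence
$d(\N_nG\cap D_n)\subseteq P$.

Conversely, let $(I,J)$ be a proper cover, $x\in K_I$ and $x'\in K_J$. Lemma
\ref{lift} provides $y\in H_I\cap D_n$ and $y'\in H_J\cap D_n$ with $d_ny=x$
and $d_ny'=x'$. Then $[y,y']\in\N_nG\cap D_n$, and its boundary is $[x,x']$.
\end{proof}

The same argument handles normal generation. Write $B=d(\N_nG)$ for the
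boundaries and $Z=K_{[n-1]}$ for the cycles, so that $B\subseteq Z$. Let $P'$
be the product of the $[K_I,K_J]$ over \emph{all} pairs with $I\cup J=[n-1]$.
The pairs which are not proper covers together contribute $[G_{n-1},Z]$, so
$P'=P\,[G_{n-1},Z]$.

\begin{cor}\label{normal}
Suppose that the degenerate elements generate $G_n$ as a normal subgroup. Then
\[
 B=P\,[G_{n-1},B]\subseteq P'.
\]
Moreover, $B=P'$ if and only if $G_{n-1}$ acts trivially on
$\pi_{n-1}G=Z/B$.
\end{cor}

\begin{proof}
Let $R=Q\,[G_n,\N_nG]$. The group $\N_nG/R$ is abelian and $G_n$ acts
trivially on it. By Proposition \ref{crossed}, $q$ induces a homomorphism
$G_n\to\N_nG/R$. Its kernel is normal and contains the degenerate elements, so
it is $G_n$. As $q$ fixes $\N_nG$, we get $\N_nG=R$. Now apply the surjection
$d_n\colon G_n\to G_{n-1}$, and use $d(Q)\subseteq P\subseteq B$, to obtain
$B=P\,[G_{n-1},B]\subseteq P'$. Since $P\subseteq B$, the inclusion
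$P'\subseteq B$ is equivalent to $[G_{n-1},Z]\subseteq B$.
\end{proof}

\begin{rem}\label{exgrp}
Let $M$ be a subgroup of $\Z/9$. Let $E$ be the simplicial abelian group whose
Moore complex is the inclusion $M\to\Z/9$, in dimensions $n$ and $n-1$. Take
$G=E\rtimes\{\pm1\}$, where the constant group $\{\pm1\}$ acts by
multiplication. For $I\ne\emptyset$ we have $K_I=E_{n-1}=\Z/9$. Hence
\[
 P=1,\qquad B=M,\qquad P'=\Z/9 .
\]
If $M=0$, then $G_n=D_n$ and $B\ne P'$. So the empty set must be excluded in
Theorem \ref{main2}.

For any $M$, the normal closure of the degenerate element $-1\in G_n$ contains
$2E_n=E_n$, and so it is $G_n$. If $M$ has order $3$, then $B$ is neither $P$
nor $P'$. Thus, under normal generation alone, the commutator formula can fail
whether or not the empty set is admitted, and Corollary \ref{normal} takes its
place.
\end{rem}

\end{document}
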